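\documentclass{article}
\usepackage[margin=1.5in]{geometry}
\usepackage{indentfirst}
\usepackage{cite,amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathcal Z}
\newcommand{\M}{\mathbf M}

\begin{document}

\title{A Short Proof that Gabidulin Codes Meet Every Feasible Support Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yildiz and Hassibi proved that every pattern of zeros allowed in the generator matrix of an MDS code of length $n$ and dimension $k$ is attained by a Gabidulin code over $\F_{q^s}$, provided that $s\geq\max\{n,k-1+\log_qk\}$. Their proof is an induction on three parameters in a noncommutative ring of linearized polynomials. In this paper, we give a short proof by linear algebra. We describe the code by a symbolic parity check matrix, take a minimal linear dependency among codewords, shift one variable, and compare coefficients. The proof needs only $s\geq n$, which is optimal. It also applies when the sets of zeros are replaced by subspaces, and so removes the assumption $q\geq k-1$ from the GM-MRD theorem of Guo, Xing, Yuan and Zhang.
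\end{abstract}

\section{Introduction}
In distributed coding, an encoder often sees only some of the message symbols, and this forces zeros into the generator matrix. For the Hamming distance, Dau \textit{et al.} \cite{dau} conjectured that Reed--Solomon codes over small fields attain every pattern of zeros that a Maximum Distance Separable (MDS) code can have. This GM-MDS conjecture was proved by Lovett \cite{lovett} and by Yildiz and Hassibi \cite{yhmds}.

In random linear network coding, errors are measured by the rank distance \cite{silva}, and the role of Reed--Solomon codes is played by Gabidulin codes \cite{delsarte,gabidulin}. Halbawi \textit{et al.} \cite{halbawi} studied support constraints on these codes for up to three sources. Yildiz and Hassibi \cite{yh} then settled the general case: the condition for MDS codes is also sufficient for Gabidulin codes over $\F_{q^s}$ when $s\geq\max\{n,k-1+\log_qk\}$. Their proof first enlarges the sets of zeros by a generalized Hall's theorem. It then passes to a stronger statement about linearized polynomials with repeated roots, which is proved by a lexicographic induction with four cases.

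Several extensions have followed. Liu \textit{et al.} \cite{liu} treated linearized Reed--Solomon codes, with the same term $k-1+\log_qk$, and noted that $s\geq n$ suffices for Gabidulin codes with certain special patterns. Brakensiek \textit{et al.} \cite{bdg} extended the GM-MDS theorem to all polynomial codes, which include symbolic Gabidulin codes. Guo \textit{et al.} \cite{gxyz} replaced the sets of zeros by subspaces. The corrected version of their GM-MRD theorem assumes $q\geq k-1$, and for arbitrary $q$, Yuan and Zhu \cite{yz} proved an approximate version of the underlying rank statement. Zullo \cite{zullo} gave a proof without linearized polynomials, for $q\geq k$ and a larger extension degree.

In this paper, we will prove the theorem of \cite{yh} for every $q$ and every $s\geq n$. We neither enlarge the sets of zeros nor induct on them, and there are no cases. The only facts about Gabidulin codes that we need are the rank of a Moore matrix and the form of the parity check matrix. The key observation is that replacing a variable $x_j$ by $x_j+y$ changes row $u$ of a Moore matrix by the single monomial $y^{q^u}$. Different rows thus respond at different powers of $y$, and this makes the relevant linear system triangular.

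The tools around this observation are known. The coefficients that we extract are Hasse derivatives \cite{hasse}. Perturbing a kernel vector in a family of singular matrices is a standard device, used for example by Flanders \cite{flanders}. Our exchange step is a general position argument for independent representatives, in the spirit of Rado's theorem \cite{rado}. The passage from a nonzero polynomial to a code over a finite field, and from codes to subcodes, follows \cite{dau,yh}, and dual Gabidulin codes also play a central role in \cite{gxyz}. To our knowledge, Lemma~\ref{lem:circuit} and the resulting proof are new.

Section~\ref{sec:coding} states the problem and solves it, assuming one claim (Claim~\ref{claim}). Section~\ref{sec:algebraic} proves the claim and records the extension to subspaces. Section~\ref{sec:conclusion} concludes. Appendix~\ref{appx:moore} proves the two classical facts on Moore matrices. Appendix~\ref{appx:aux}, which is not used elsewhere, recovers the stronger statement with repeated roots from \cite{yh}.

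\section{Gabidulin Codes under Support Constraints}
\label{sec:coding}
In this section, we first recall the constraints and the codes. Then, we derive the main theorem from a claim about a single symbolic code. Throughout, $q$ is a prime power, $1\leq k\leq n$, and $r=n-k$.

\subsection{Rank Distance and Support Constraints}
The rank of a vector in $\F_{q^s}^n$ is the dimension of the $\F_q$-span of its entries. The rank distance $d_R$ of a linear code is the least rank of a nonzero codeword. It is at most the Hamming distance, so $d_R\leq n-k+1$ for a code of dimension $k$. Codes with equality are called Maximum Rank Distance (MRD) codes, and they are MDS.

Given $\Z_1,\dots,\Z_k\subset[n]$, we look for a $k\times n$ generator matrix $\mathbf G$ with
\begin{equation}
\label{eq:zeros}
\mathbf G_{ij}=0\qquad\text{for all }i\in[k],\ j\in\Z_i.
\end{equation}
In an MDS code, the codewords that vanish at $z$ given positions form a space of dimension $\max\{k-z,0\}$. Hence, an MDS or MRD code can satisfy (\ref{eq:zeros}) only if
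\begin{equation}
\label{eq:condition}
\Bigl|\bigcap_{i\in\Omega}\Z_i\Bigr|+|\Omega|\leq k\qquad\text{for all nonempty }\Omega\subset[k].
\end{equation}

\subsection{Gabidulin Codes}
For a tuple $\gamma=(\gamma_1,\dots,\gamma_m)$ in an extension field of $\F_q$, let
\[
\M_a(\gamma)=\bigl(\gamma_j^{q^u}\bigr)_{0\leq u<a,\ 1\leq j\leq m}
\]
be its Moore matrix with $a$ rows. We call $\gamma$ \emph{independent} if its entries are linearly independent over $\F_q$. A Gabidulin code is the row space of $\M_k(\alpha)$ for an independent $\alpha\in\F_{q^s}^n$. Such codes exist exactly when $s\geq n$, and they are MRD. We will use two classical properties \cite{lidl,gabidulin}, both proved in Appendix~\ref{appx:moore}.

\begin{enumerate}[label=\textbf{P\arabic*.},ref=P\arabic*]
\item\label{p:moore} If $\gamma$ is independent, then $\M_a(\gamma)$ has rank $\min\{a,m\}$. Otherwise, $\det\M_m(\gamma)=0$.
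\item\label{p:dual} If $\beta\in\F_{q^s}^n$ is independent, then the kernel of $\M_r(\beta)$ is a Gabidulin code of dimension $k$.
\end{enumerate}

\subsection{Existence of Gabidulin Codes}
\label{sec:existence}
In view of \ref{p:dual}, we will choose the parity check matrix of the code. Let $x=(x_1,\dots,x_n)$ be indeterminates, let $\mathsf R=\F_q[x_1,\dots,x_n]$, and let $\mathsf K$ be its field of fractions. Define
\[
h_u=(x_1^{q^u},\dots,x_n^{q^u}),\qquad
\C=\{c\in\mathsf K^n: h_u\cdot c=0\text{ for }0\leq u<r\}.
\]
Thus, $\C$ is the kernel of $\M_r(x)$. The vectors allowed in row $i$ form the subspace
\begin{equation}
\label{eq:vi}
V_i=\{c\in\mathsf K^n: c_j=0\text{ for }j\in\Z_i\}.
\end{equation}

\begin{claim}
\label{claim}
If (\ref{eq:condition}) holds, then there are vectors $c_i\in\C\cap V_i$, $i\in[k]$, that are linearly independent over $\mathsf K$.\hfill$\diamond$
\end{claim}

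The claim is proved in Section~\ref{sec:algebraic}. Here we assume it and substitute field elements for the $x_j$'s.

The space $\C\cap V_i$ is the kernel of the matrix obtained by appending to $\M_r(x)$ the unit rows indexed by $\Z_i$. The variable $x_j$ occurs only in column $j$ of this matrix, so every minor has degree at most $q^{r-1}$ in $x_j$. By Cramer's rule, the kernel of any matrix has a basis whose nonzero entries are minors up to sign. Fix such a basis of each $\C\cap V_i$.

Let $\mathbf G(x)$ be the matrix with rows $c_1,\dots,c_k$. Some $k\times k$ minor $\Delta$ of $\mathbf G(x)$ is nonzero. Since $\Delta$ is linear in each row, we can replace the $c_i$'s, one at a time, by members of the fixed bases while keeping $\Delta\neq0$. Now $\mathbf G(x)$ has polynomial entries. The polynomial
\[
F=\Delta\cdot\det\M_n(x)
\]
is nonzero by \ref{p:moore}. As $k<q^k$, for every $j$ and every $s\geq n$ we have
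\[
\deg_{x_j}F\leq kq^{r-1}+q^{n-1}<2q^{n-1}\leq q^s.
\]
A nonzero polynomial of degree less than $q^s$ in each variable does not vanish on all of $\F_{q^s}^n$. So, $F(\beta)\neq0$ for some $\beta\in\F_{q^s}^n$.

This $\beta$ is independent by \ref{p:moore}. The matrix $\mathbf G(\beta)$ has rank $k$ and satisfies (\ref{eq:zeros}), and its rows lie in the kernel of $\M_r(\beta)$. By \ref{p:dual}, it generates a Gabidulin code. We have obtained the following theorem, which contains \cite[Theorem~1]{yh}.

\begin{theorem}
\label{thm:main}
Let $s\geq n$ and suppose that (\ref{eq:condition}) holds. Then some Gabidulin code over $\F_{q^s}$ of length $n$ and dimension $k$ has a generator matrix satisfying (\ref{eq:zeros}).\hfill$\diamond$
\end{theorem}

\subsection{Subcodes of Gabidulin Codes}
For arbitrary $\Z_1,\dots,\Z_k$, let $\ell\geq k$ be the largest value of the left side of (\ref{eq:condition}). The rows indexed by a maximizing $\Omega$ generate a code of dimension $|\Omega|$ supported on at most $n-\ell+|\Omega|$ positions. Hence, any code satisfying (\ref{eq:zeros}) has $\ell\leq n$ and, by the Singleton bound, $d_R\leq n-\ell+1$. The argument of \cite[Theorem~2]{yh} shows that this bound is attained, now for every $s\geq n$.

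\begin{theorem}
Let $\ell\leq n\leq s$. Then some $k$-dimensional subcode of a Gabidulin code of length $n$ over $\F_{q^s}$ has $d_R=n-\ell+1$ and a generator matrix satisfying (\ref{eq:zeros}).\hfill$\diamond$
\end{theorem}
\begin{proof}
Append $\ell-k$ empty sets to $\Z_1,\dots,\Z_k$. The new list satisfies (\ref{eq:condition}) with $\ell$ in place of $k$. Apply Theorem~\ref{thm:main} and keep the first $k$ rows. They generate a subcode of a code with rank distance $n-\ell+1$.
\end{proof}

\section{Proof of Claim \ref{claim} (and an Extension)}
\label{sec:algebraic}
In this section, we first describe the effect of shifting one variable. Then, we state a slightly more general form of Claim~\ref{claim} and prove it. All spans and dimensions in $\mathsf K^n$ are taken over $\mathsf K$.

\subsection{Problem Setup}
Call a subspace of $\mathsf K^n$ \emph{rational} if it is defined by linear equations with coefficients in $\F_q$. The spaces in (\ref{eq:vi}) are rational.

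For $j\in[n]$, $d\geq0$ and $c\in\mathsf R^n$, define $D_{j,d}\,c\in\mathsf R^n$ to be the coefficient of $y^{q^d}$ in
\[
\tilde c=c(x_1,\dots,x_j+y,\dots,x_n),
\]
where $y$ is a new indeterminate. The operator $D_{j,d}$ applies the same $\F_q$-linear map to every entry. Therefore, it is additive, and if $c$ lies in a rational subspace, then so does $D_{j,d}\,c$.

\begin{lemma}
\label{lem:shift}
If $c\in\mathsf R^n$ and $h_u\cdot c=0$, then
\[
h_u\cdot D_{j,d}\,c=\begin{cases}-c_j&\text{if }u=d,\\0&\text{if }u>d.\end{cases}
\]
\hfill$\diamond$
\end{lemma}
\begin{proof}
Substitute $x_j+y$ for $x_j$ in $h_u\cdot c=0$. Since $(x_j+y)^{q^u}=x_j^{q^u}+y^{q^u}$, we get
\[
h_u\cdot\tilde c=-y^{q^u}\tilde c_j.
\]
Now compare the coefficients of $y^{q^d}$, noting that $\tilde c_j=c_j$ at $y=0$.
\end{proof}

\subsection{Main Result}
\begin{theorem}
\label{thm:general}
Let $V_1,\dots,V_m\subset\mathsf K^n$ be rational subspaces such that
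\begin{equation}
\label{eq:hall}
\dim\sum_{i\in\Omega}V_i\geq r+|\Omega|\qquad\text{for all nonempty }\Omega\subset[m].
\end{equation}
Then there are linearly independent vectors $c_i\in\C\cap V_i$, $i\in[m]$.\hfill$\diamond$
\end{theorem}

For the spaces in (\ref{eq:vi}), the sum in (\ref{eq:hall}) consists of all vectors that vanish on $\bigcap_{i\in\Omega}\Z_i$. Its dimension is $n-|\bigcap_{i\in\Omega}\Z_i|$, so (\ref{eq:hall}) is exactly (\ref{eq:condition}). Hence, Claim~\ref{claim} is a special case of Theorem~\ref{thm:general}.

\subsection{Proof of Theorem \ref{thm:general}}
A family of vectors is \emph{minimally dependent} if it is linearly dependent and all its proper subfamilies are independent.

\begin{lemma}
\label{lem:circuit}
Let $V_i$, $i\in\Omega$, be rational subspaces. If some family $c_i\in\C\cap V_i$, $i\in\Omega$, is minimally dependent, then
\[
\sum_{i\in\Omega}(\C\cap V_i)=\C\cap\sum_{i\in\Omega}V_i.
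\]
\hfill$\diamond$
\end{lemma}
\begin{proof}
After scaling the $c_i$'s by nonzero elements of $\mathsf K$, we may assume that $c_i\in\mathsf R^n$ and $\sum_ic_i=0$. The matrix $(c_{ij})$ with rows $c_i$ has rank $|\Omega|-1$, and each of its columns sums to zero. Hence, its columns span the whole space
\[
W=\Bigl\{w\in\mathsf K^\Omega:\sum_iw_i=0\Bigr\}.
\]

The inclusion $\subset$ in the lemma is clear. For the other one, let $v=\sum_iv_i\in\C$ with $v_i\in V_i$. We will adjust the $v_i$'s so that they satisfy the parity checks $h_d$, for $d=r-1,\dots,0$ in turn.

Suppose that $h_u\cdot v_i=0$ for all $i$ and all $d<u<r$. Since $h_d\cdot v=0$, the vector $(h_d\cdot v_i)_{i\in\Omega}$ lies in $W$. So, there are $\lambda_1,\dots,\lambda_n\in\mathsf K$ with $h_d\cdot v_i=\sum_j\lambda_jc_{ij}$ for all $i$. Put
\[
v_i'=v_i+\sum_{j=1}^n\lambda_jD_{j,d}\,c_i.
\]
Then $v_i'\in V_i$ because $V_i$ is rational, and $\sum_iv_i'=v$ because $\sum_ic_i=0$. By Lemma~\ref{lem:shift}, $h_u\cdot v_i'=0$ for $d<u<r$, and
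\[
h_d\cdot v_i'=h_d\cdot v_i-\sum_j\lambda_jc_{ij}=0.
\]
Replace $v_i$ by $v_i'$ and continue. At the end, every $v_i$ lies in $\C\cap V_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Choose $c_i\in\C\cap V_i$, $i\in[m]$, so that the number of linearly independent subfamilies is as large as possible. Suppose that the whole family is dependent. Let $\Omega$ index a minimally dependent subfamily, and let $S$ be its span, so that $\dim S=|\Omega|-1$. Since $\C$ is defined by $r$ equations, Lemma~\ref{lem:circuit} and (\ref{eq:hall}) give
\[
\dim\sum_{i\in\Omega}(\C\cap V_i)\geq\dim\sum_{i\in\Omega}V_i-r\geq|\Omega|.
\]
Hence, for some $i\in\Omega$ there is a vector $a\in\C\cap V_i$ outside $S$.

Replace $c_i$ by $c_i+\lambda a$. For every $\lambda\neq0$, the subfamily indexed by $\Omega$ becomes independent. Each subfamily that was independent remains so for all but at most one $\lambda$, because a line that is not contained in a subspace meets it at most once. As $\mathsf K$ is infinite, some $\lambda$ increases the number of independent subfamilies, which is a contradiction.
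\end{proof}

This completes the proofs of Claim~\ref{claim} and Theorem~\ref{thm:main}.

\subsection{Subspace Constraints}
Since Theorem~\ref{thm:general} allows any rational subspaces, it also covers the kernel patterns of \cite{gxyz}.

\begin{theorem}
\label{thm:kernel}
Let $s\geq n$, and let $U_1,\dots,U_k\subset\F_q^n$ be subspaces such that $\dim\bigcap_{i\in\Omega}U_i+|\Omega|\leq k$ for all nonempty $\Omega\subset[k]$. Then some Gabidulin code over $\F_{q^s}$ of length $n$ and dimension $k$ has a generator matrix whose $i$th row is orthogonal to $U_i$ for every $i$.\hfill$\diamond$
\end{theorem}
\begin{proof}
Let $V_i\subset\mathsf K^n$ consist of the vectors orthogonal to $U_i$. Then $\sum_{i\in\Omega}V_i$ has dimension $n-\dim\bigcap_{i\in\Omega}U_i$, so Theorem~\ref{thm:general} applies. Now repeat Section~\ref{sec:existence}, appending a basis of $U_i$ to $\M_r(x)$ in place of the unit rows.
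\end{proof}

\begin{remark}
The GM-MRD theorem of \cite{gxyz} concerns the code generated by $\M_k(x)$. This form follows too, for every $q$. Let $\M_k(\alpha)$ generate the code in Theorem~\ref{thm:kernel}, and let the columns of $\mathbf E_i$ be a basis of $U_i$. By \ref{p:moore}, $\M_k(\alpha)\mathbf E_i=\M_k(\alpha\mathbf E_i)$ has full column rank. Cramer's rule, with a maximal minor that is nonzero at $\alpha$, gives a polynomial basis of the left kernel of $\M_k(x)\mathbf E_i$ that specializes to a basis of the left kernel at $\alpha$. By multilinearity, we can take one row from each of these bases so that the resulting matrix $\mathbf T(x)$ is invertible at $\alpha$. Then $\det\mathbf T(x)\neq0$, and $\mathbf T(x)\M_k(x)$ is the required generator matrix.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}
We showed that the existence of Gabidulin codes with support constraints follows from one coefficient comparison, a triangular elimination, and an exchange argument. Working with the parity check matrix also shows that feasible constraints never require a larger field than an unconstrained Gabidulin code does.

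The proof depends on the additivity of $x\mapsto x^{q^u}$, so it does not give the GM-MDS theorem for Reed--Solomon codes. Like the proof in \cite{yh}, it does not specify the evaluation points, and we leave open the problem of finding them deterministically and efficiently.

\appendix
\section{Proofs of the properties of Moore matrices}
\label{appx:moore}
\begin{proof}[Proof of \ref{p:moore}]
Let $\gamma$ be independent and $b=\min\{a,m\}$. A nontrivial relation among the rows of $\M_b(\gamma)$ gives a nonzero polynomial $\sum_{u<b}\lambda_uX^{q^u}$ that vanishes at every $\gamma_j$. This polynomial is an $\F_q$-linear map, so it has at least $q^m$ roots, which exceeds its degree. Hence, the first $b$ rows of $\M_a(\gamma)$ are linearly independent. For the second assertion, an $\F_q$-linear relation among the $\gamma_j$'s is also a relation among the columns.
\end{proof}

\begin{proof}[Proof of \ref{p:dual}]
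The argument works over any finite or algebraically closed extension of $\F_q$, since $q$th roots exist there and are unique. The $n-1$ equations
\begin{equation}
\label{eq:dualsystem}
\sum_{j=1}^n\alpha_j\beta_j^{q^w}=0,\qquad -k<w<r,
\end{equation}
have a nonzero solution $\alpha$. Raising them to the power $q^v$ gives
\begin{equation}
\label{eq:orthogonal}
\sum_{j=1}^n\alpha_j^{q^v}\beta_j^{q^u}=0\qquad\text{whenever }-k<u-v<r.
\end{equation}
In particular, the rows of $\M_k(\alpha)$ lie in the kernel of $\M_r(\beta)$, which has dimension $k$ by \ref{p:moore}.

It remains to show that $\alpha$ is independent. If it is not, choose an invertible matrix $\mathbf Q$ over $\F_q$ such that the last entry of $\alpha\mathbf Q$ is zero. Replacing $\alpha$ by $\alpha\mathbf Q$ and $\beta$ by $\beta(\mathbf Q^{-1})^{\mathsf T}$ preserves (\ref{eq:dualsystem}) and the independence of $\beta$. Then $(\alpha_1,\dots,\alpha_{n-1})$ is a nonzero vector in the kernel of the square Moore matrix of the independent tuple $(\beta_j^{q^{1-k}})_{j<n}$. This contradicts \ref{p:moore}.
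\end{proof}

\section{The statement with repeated roots}
\label{appx:aux}
For $i\in[m]$, let $\Z_i\subset[n]$ and $t_i\geq0$ satisfy $k_i:=k-t_i-|\Z_i|\geq1$. Here we also allow $n<k$. Let $f_i(X)$ be the product of $X-\gamma$ over all $\gamma$ in the $\F_q$-span of $\{x_j:j\in\Z_i\}$. It is a monic linearized polynomial of degree $q^{|\Z_i|}$, being proportional to the Moore determinant of these $x_j$'s and $X$.

The following is \cite[Theorems~3.A and~3.B]{yh}. The statement there also allows all the polynomials to be raised to a common power of $q$, which does not change the rank of their coefficient matrix.

\begin{theorem}
The polynomials $f_i^{q^v}$, for $i\in[m]$ and $t_i\leq v<t_i+k_i$, are linearly independent over $\mathsf K$ if and only if
\begin{equation}
\label{eq:aux}
k-\Bigl|\bigcap_{i\in\Omega}\Z_i\Bigr|-\min_{i\in\Omega}t_i\geq\sum_{i\in\Omega}k_i\qquad\text{for all nonempty }\Omega\subset[m].
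\end{equation}
\hfill$\diamond$
\end{theorem}
\begin{proof}
Write $\Z_\Omega=\bigcap_{i\in\Omega}\Z_i$ and $t_\Omega=\min_{i\in\Omega}t_i$. The polynomials with $i\in\Omega$ are combinations of the $X^{q^w}$, $t_\Omega\leq w<k$, and they vanish at $x_j$ for $j\in\Z_\Omega$. By \ref{p:moore}, the space of all such polynomials has dimension $k-t_\Omega-|\Z_\Omega|$. So, (\ref{eq:aux}) is necessary.

Conversely, assume (\ref{eq:aux}). Increase $n$ by $k$, adding new coordinates that lie in no $\Z_i$, and put $r=n-k$ for the new $n$. Let
\[
V_i=\{c\in\mathsf K^n: c_j=0\text{ for }j\in\Z_i,\ \ h_u\cdot c=0\text{ for }r\leq u<r+t_i\}.
\]
Rationality was used in Section~\ref{sec:algebraic} only to know that $D_{j,d}$ maps $V_i\cap\mathsf R^n$ into $V_i$ for $d<r$. By Lemma~\ref{lem:shift}, this holds for the present spaces too. Hence, Theorem~\ref{thm:general} applies to them.

Fix $\Omega$ and $i_0\in\Omega$ with $t_{i_0}=t_\Omega$. Let $z$ vanish on $\Z_\Omega$ and satisfy $h_u\cdot z=0$ for $r\leq u<r+t_\Omega$. Write $z=\sum_{i\in\Omega}z_i$, where $z_i$ vanishes on $\Z_i$. For each $i\neq i_0$, \ref{p:moore} lets us change the new coordinates of $z_i$ so that $z_i\in V_i$, and we make the opposite change in $z_{i_0}$. Then $z_{i_0}=z-\sum_{i\neq i_0}z_i$ lies in $V_{i_0}$. Therefore,
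\[
\dim\sum_{i\in\Omega}V_i\geq n-|\Z_\Omega|-t_\Omega\geq r+\sum_{i\in\Omega}k_i.
\]
Apply Theorem~\ref{thm:general} to the list in which $V_i$ appears $k_i$ times. Since $\dim(\C\cap V_i)=k_i$ by \ref{p:moore}, the sum of the spaces $\C\cap V_i$ is direct.

Finally, extend scalars to the algebraic closure of $\mathsf K$, and take the independent tuple $\alpha$ from the proof of \ref{p:dual} with $\beta=x$. Substitute $\alpha$ for $x$ in the coefficients of each $f_i^{q^v}$ and evaluate the result at $\alpha_1,\dots,\alpha_n$. By (\ref{eq:orthogonal}), the vector obtained lies in $\C\cap V_i$. For fixed $i$, these vectors are linearly independent by \ref{p:moore}, because the polynomials are monic of distinct degrees less than $q^k$. As the sum is direct, all the vectors together are linearly independent. So, the coefficient matrix of the $f_i^{q^v}$ has full row rank at $x=\alpha$, and hence over $\mathsf K$.
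\end{proof}

\end{document}
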